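# Hadronic interaction models compared through an exact solution for the muon production depth distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impact of a hadronic interaction model on the muon production depth (MPD) distribution of air showers is normally obtained by simulation, one model at a time. We derive it analytically for the one-dimensional hadronic cascade in an isothermal atmosphere. Particle species, cross sections and secondary spectra are arbitrary, and the competition between decay and interaction is treated exactly. The mean MPD distribution is a sum of gamma densities, whose weights follow from single-collision data through a recursion that contains no depth variable. Exact laws for comparing two models follow. We also prove sharp bounds that contain no hadronic parameter. If all hadron yields grow by a factor $z\ge1$, the number of muons grows at least by $z^{\langle X\rangle^2/\sigma^2}$, where $\langle X\rangle$ and $\sigma$ are the mean and standard deviation of the MPD distribution. The production rate at the maximum grows at least by $z^{1+(X^\mu_{\max}/L)^2}$, where $L$ is the Gaussian width of the peak. The latter bound is extended, with an explicit correction term, to nonisothermal atmospheres and to muons selected at ground.

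## I. INTRODUCTION

The mass of an ultra-high-energy cosmic ray has to be inferred from the air shower that it initiates. The number of muons and the depths at which they are produced are among the best indicators of this mass. Both depend on a chain of soft hadronic collisions that can only be described by phenomenological models. It is therefore necessary to know how a difference between two models of a single collision propagates to the shower.

Calcagni, García Canal, Sciutto and Tarutina [1] studied this question for the pre- and post-LHC versions of QGSJET, EPOS and SIBYLL. They found that the newer versions nearly agree on the fraction of very-energetic-leading-particle (VELP) events, while still differing in inelasticity, multiplicity and secondary species. The MPD distributions of QGSJET and EPOS hardly changed with the update. SIBYLL gained about 40% more muons, together with a slightly deeper maximum $X^\mu_{\max}$. These findings concern particular programs, and leave open the general relation between collision properties and the MPD distribution.

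Later work, much of it motivated by the deficit of muons in simulations [2], has mostly remained numerical. Collision properties have been varied inside shower codes [3–6], and the MPD continues to be used to test recent models [7]. Simulated MPD distributions have a nearly universal shape, well fitted by a Gaisser–Hillas function [8,9], and a related parametrization exists for energetic muons [10].

Analytic arguments generally rely on the Heitler–Matthews model [11] and its extensions [12]. They suggest that a small change in hadron production accumulates over the generations of the cascade [13], and that more generations give a deeper $X^\mu_{\max}$ [14]. The number of generations itself has been extracted from simulated particle histories [15,16]. This accumulation is of current interest. The Pierre Auger Collaboration finds that the increase of hadronic energy in the first collision favored by its data must be amplified by a factor of 2.8 to 4.6 to account for the observed muons [17].

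The purpose of this work is to establish exact relations between collision properties, the number of generations and the mean MPD distribution. They hold for any hadronic model, without Feynman scaling, equal energy sharing or a sharp critical energy.

The tools are classical. We use the standard cascade equations [18], expanded in successive collisions, and the insertion of fictitious collisions known as uniformization [19]. Denominators like those in Eq. (8) also occur in the series solution for the inclusive pion flux [20]. To our knowledge, the general solution and the bounds derived here have not been given before.

Section II specifies the class of models and the approximations. Section III gives the solution and uses it to compare models. Section IV derives the bounds on shower observables, and Sec. V contains our final remarks.

## II. OVERVIEW OF THE HADRONIC INTERACTION MODELS

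Let $\xi$ denote the species and momentum of a hadron or nuclear fragment. A model enters the mean hadronic cascade through two objects:

- the interaction length in air, $\lambda(\xi)$;
- the inclusive spectrum $F(\xi,d\eta)$, which is the mean number of secondaries in the states $d\eta$ per collision.

Promptly decaying resonances are replaced by their products, and neutral pions are excluded from $F$. Event-level quantities, such as the distribution of the inelasticity $K$, affect the mean cascade only through $F$.

Decays are common to all models. A hadron has a laboratory decay length $\ell(\xi)$, which is infinite if it is stable. Its decay gives hadrons with mean spectrum $D(\xi,d\eta)$ and a mean number $m(\xi)$ of muons. Any cut on the muon momentum at production can be included in $m$.

At slant depth $X$, where the air density is $\rho(X)$, the decay rate per unit depth is

$$
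\frac{1}{\rho(X)\,\ell(\xi)}=\frac{h(X)}{\ell(\xi)\,X},\qquad h(X)\equiv\frac{X}{\rho(X)} . \tag{1}
$$

In a flat hydrostatic atmosphere $h$ is proportional to the temperature, and we call the atmosphere isothermal when $h$ is constant. The rate is then $a(\xi)/X$, with $a=h/\ell$. For a relativistic pion of energy $E$ at zenith angle $\theta$, one has $a=\epsilon_\pi/(E\cos\theta)$ with $\epsilon_\pi\simeq115$ GeV [18].

We make the following assumptions throughout.

1. A stable primary $\xi_0$ enters at $X=0$. Hadrons propagate independently along the shower axis, without continuous energy loss.
2. Only muons of purely hadronic ancestry are counted, so those fed by the electromagnetic cascade are omitted.
3. The length $\lambda$ lies between two positive constants, $\ell$ is bounded away from zero, and $m$ and the total masses of $F$ and $D$ are bounded.
4. The number of collisions and decays leading to a muon is bounded. This holds if each of them lowers the energy by some minimal amount.

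Quantities integrated over depth refer to an atmosphere continued past the ground. Quantities at a fixed depth do not need this continuation.

An *ancestry* $\omega$ of a muon is a sequence of states $\xi_0,\dots,\xi_{k-1}$, together with the type of the vertex that ends each flight. Vertex $i$ ends the flight of $\xi_{i-1}$ and lies at depth $X_i$, with $0=X_0<X_1<\dots<X_k=X$. Let $\mathcal C$ and $\mathcal D$ be the sets of collision and decay vertices. The first vertex is a collision, and the last is the decay that produces the muon. The *generation* of the muon is $G=|\mathcal C|\ge1$.

Multiplying the rates at the vertices by the survival probabilities between them gives the mean number of muons with a given history:

$$
dN=Q(d\omega)\,e^{-T-H}\prod_{i\in\mathcal C}\frac{dX_i}{\lambda(\xi_{i-1})}\prod_{j\in\mathcal D}\frac{h(X_j)\,dX_j}{\ell(\xi_{j-1})\,X_j}, \tag{2}
$$

$$
T=\sum_{i=1}^{k}\frac{X_i-X_{i-1}}{\lambda(\xi_{i-1})},\qquad H=\int_0^X\frac{h(Y)\,dY}{\ell_Y\,Y}. \tag{3}
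$$

Here $\ell_Y$ is the decay length of the ancestor present at depth $Y$. The measure $Q$ has a factor $F$ for each collision, a factor $D$ for each intermediate decay and a factor $m$ for the last decay. The quantity $T$ is the production depth measured in interaction lengths of the ancestors.

Equation (2) is the iterated solution of the cascade equations. Summing it at fixed $X$ gives the mean MPD distribution $P(X)$, and the mean number of muons is $N=\int P\,dX$. We write $\langle\cdot\rangle$ for the average over all muons, with weight $dN/N$, and $\langle\cdot\rangle_X$ for the average over those produced at depth $X$. By $X^\mu_{\max}$ we mean the maximum of $P$, which need not equal the mean of the maxima of individual showers.

We call a VELP event *ideal* if $K=0$, so that the projectile leaves unchanged and nothing else is produced. Inserting such events at a rate $\kappa$ into a flight of length $\Delta$ multiplies its weight by

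$$
e^{-\kappa\Delta}\sum_{j\ge0}\frac{(\kappa\Delta)^j}{j!}=1 . \tag{4}
$$

They can therefore be added or removed freely, and we do not count them in $G$. VELP events with $K>0$ are ordinary contributions to $F$.

## III. MODEL COMPARISON RESULTS

We first separate the production depth from the relative positions of the vertices. Put $X_i=Xu_i$, with $u_0=0$ and $u_k=1$. The Jacobian is $X^{k-1}$, and each of the $k-G$ decays supplies a factor $1/X$. Equation (2) becomes

$$
dN=W(d\omega,du)\;X^{G-1}e^{-X/\Lambda}\,e^{-H}\prod_{j\in\mathcal D}h(Xu_j)\;dX,
\qquad
\frac1\Lambda=\sum_{i=1}^k\frac{u_i-u_{i-1}}{\lambda(\xi_{i-1})}, \tag{5}
$$

where

$$
W(d\omega,du)=Q(d\omega)\prod_{i\in\mathcal C}\frac1{\lambda(\xi_{i-1})}\prod_{j\in\mathcal D}\frac1{\ell(\xi_{j-1})\,u_j}\;du_1\cdots du_{k-1}.
$$

Neither $W$ nor $\Lambda$ depends on $X$. The length $\Lambda=X/T$ is the harmonic mean of $\lambda$ along the ancestry. The measure $W$ is finite. Indeed, the first vertex is a collision, so the integral over $u_1$ gives a factor $u_2$, and each later integral again gives a positive power of the next variable.

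In the rest of this section the atmosphere is isothermal.

**Result 1.** *For any hadronic model, and for any fixed ancestry $\omega$ and ratios $u$, the variable $T$ has the density $T^{G-1}e^{-T}/(G-1)!$.*

*Proof.* For constant $h$,

$$
H=\sum_{i=2}^{k}a(\xi_{i-1})\ln\frac{u_i}{u_{i-1}},
$$

which does not depend on $X$. The only dependence on $X$ left in Eq. (5) is $X^{G-1}e^{-X/\Lambda}$. Substituting $X=\Lambda T$ gives the claim. ∎

Decays thus change the weight of each ancestry, but leave this density intact. Denoting the average at fixed $(\omega,u)$ by a bar, we have

$$
\overline T=G,\qquad \overline{T^2}=G(G+1),\qquad \overline{e^{tT}}=(1-t)^{-G}\quad(t<1). \tag{6}
$$

The weights can also be calculated. Choose any constant $\lambda_0>0$ that does not exceed $\lambda(\xi)$ for any $\xi$, and define

$$
F_0(\xi,d\eta)=\frac{\lambda_0}{\lambda(\xi)}F(\xi,d\eta)+\Big(1-\frac{\lambda_0}{\lambda(\xi)}\Big)\delta_\xi(d\eta), \tag{7}
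$$

$$
q_n(\xi)=\frac{a(\xi)}{n+a(\xi)},\qquad g_n(X)=\frac{X^{n-1}e^{-X/\lambda_0}}{\lambda_0^{\,n}\,(n-1)!}. \tag{8}
$$

Starting from $s_1=F_0(\xi_0,\cdot)$, define the spectra $b_n$ and $s_n$ by

$$
\begin{aligned}
b_n(d\eta)&=s_n(d\eta)+\int b_n(d\xi)\,q_n(\xi)\,D(\xi,d\eta),\\
s_{n+1}(d\eta)&=\int b_n(d\xi)\,[1-q_n(\xi)]\,F_0(\xi,d\eta).
\end{aligned} \tag{9}
$$

The first equation is solved by iteration, which terminates because decay chains are finite.

**Result 2.** *The mean MPD distribution of any hadronic model is*

$$
P(X)=\sum_{n\ge1}w_n\,g_n(X),\qquad w_n=\int b_n(d\xi)\,q_n(\xi)\,m(\xi). \tag{10}
$$

*For a common $\lambda_0$, two models have the same MPD distribution if and only if they have the same weights $w_n$.*

*Proof.* Add ideal VELP events at the rate $1/\lambda_0-1/\lambda(\xi)$. By Eq. (4), $P$ is unchanged. Every hadron now has interaction length $\lambda_0$ and spectrum $F_0$. Let $n$ count the collisions in its past, including the added ones.

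Suppose that hadrons in a state $\xi$ are born with depth density $g_n$. Their flux at depth $X$ is

$$
\phi(X)=\int_0^X g_n(Y)\Big(\frac YX\Big)^{a}e^{-(X-Y)/\lambda_0}\,dY=\frac{X\,g_n(X)}{n+a}.
$$

Since $Xg_n=n\lambda_0\,g_{n+1}$, the depth densities of their decays and collisions are

$$
\frac aX\,\phi=q_n\,g_n,\qquad \frac{\phi}{\lambda_0}=(1-q_n)\,g_{n+1}. \tag{11}
$$

Decay products keep the index $n$ and are again born with density $g_n$. Collision products have index $n+1$ and are born with density $g_{n+1}$.

The first collision of the primary has density $g_1$. By induction, hadrons of index $n$ are born with the joint distribution $b_n(d\xi)\,g_n(X)\,dX$. Counting their muons gives Eq. (10). All terms are nonnegative, so the order of summation is immaterial.

Finally, $\sum_n w_n=N$ is finite. Hence $e^{X/\lambda_0}P(X)$ is an everywhere convergent power series, and its coefficients determine the $w_n$. ∎

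Equation (9) requires only cross sections and single-collision spectra of the kind studied in Ref. [1]. All integrations over depth have been carried out.

As an example, take a constant $\lambda=\lambda_0$ and a primary of energy $E_P$. Let each collision share the energy equally among $n_{\rm tot}$ pions, of which $n_{\rm ch}$ are charged. Then

$$
w_n=n_{\rm ch}^{\,n}\,\frac{a_n}{n+a_n}\prod_{i=1}^{n-1}\frac{i}{i+a_i},\qquad a_i=\frac{\epsilon_\pi\,n_{\rm tot}^{\,i}}{E_P\cos\theta}, \tag{12}
$$

for generations that are still relativistic. This is the Heitler–Matthews cascade with random free paths and exact decay probabilities. Decay and interaction are equally likely in generation $n$ at the energy $\epsilon_\pi/(n\cos\theta)$.

We now compare a model $(\lambda,F)$ with a second model $(\tilde\lambda,\tilde F)$. Averages always refer to the first one.

**Result 3.** *Suppose that $c_-\le\lambda/\tilde\lambda\le c_+$ and $z_-F\le\tilde F\le z_+F$, with positive constants $c_\pm$ and $z_\pm$. Then*

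$$
\Big\langle\Big(\frac{z_-c_-}{c_+}\Big)^{G}\Big\rangle\le\frac{\tilde N}{N}\le\Big\langle\Big(\frac{z_+c_+}{c_-}\Big)^{G}\Big\rangle . \tag{13}
$$

*In particular, if $\tilde\lambda=\lambda/c$ and $\tilde F=zF$, then*

$$
\frac{\tilde N}{N}=\langle z^G\rangle=\big\langle e^{(1-1/z)T}\big\rangle . \tag{14}
$$

*In this case the MPD distributions are related by*

$$
\tilde P(X)=c\,P(cX)\qquad\text{if } z=1, \tag{15}
$$

$$
\tilde P(X)=zc\;e^{(z-1)cX/\lambda}\,P(zcX)\qquad\text{if }\lambda\text{ is constant}. \tag{16}
$$

*Proof.* In Eq. (2), each collision factor $F/\lambda$ is multiplied by at most $z_+c_+$, while $\tilde T\ge c_-T$. Thus

$$
d\tilde N\le(z_+c_+)^G\,e^{(1-c_-)T}\,dN .
$$

By Eq. (6), the exponential averages to $c_-^{-G}$, which gives the upper bound. The lower bound follows in the same way. The two bounds coincide when $c_\pm=c$ and $z_\pm=z$. The second form of Eq. (14) is Eq. (6) with $t=1-1/z$.

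For these constant factors, $X^{G-1}e^{-X/\Lambda}$ in Eq. (5) is replaced by $(zc)^GX^{G-1}e^{-cX/\Lambda}$. For $z=1$ this gives Eq. (15). For $\Lambda=\lambda$ it equals

$$
zc\,e^{(z-1)cX/\lambda}\,(zcX)^{G-1}e^{-zcX/\lambda},
$$

which gives Eq. (16). ∎

The factor $z$ describes a transfer of energy between the electromagnetic and hadronic secondaries at fixed spectral shape. It is physically admissible only while the hadronic energy fraction stays below one.

Result 3 shows what agreement on the VELP fraction implies. Consider two models with the same inelastic cross sections and the same non-VELP events, but with fractions $f$ and $\tilde f$ of ideal VELP events. After these events are removed with Eq. (4), the models differ only by the factor $c=(1-\tilde f)/(1-f)$. If this ratio is independent of species and energy, then

$$
\tilde N=N,\qquad \tilde X^\mu_{\max}=\frac{1-f}{1-\tilde f}\,X^\mu_{\max}. \tag{17}
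$$

If the ratio varies, Eq. (13) bounds the change of $N$ in terms of its spread $c_+/c_-$. It is known that diffraction acts much like a smaller cross section [4]. Equations (15) and (17) give the exact effect on the whole distribution, with decays included.

Conversely, agreement on VELP fraction, inelasticity and multiplicity does not fix the muon number. Take a model that produces only pions, with equal spectra for the three charges, and neglect their mass difference. Relabel each $\pi^0$, with probability $p$, as a charged pion of random sign. The number and momenta of the secondaries are unchanged in every event, but $N$ is multiplied by $\langle(1+p/2)^G\rangle$.

## IV. IMPACT ON SHOWER OBSERVABLES

By Eq. (14), a small relative change of the yields is amplified in the muon number by the factor $d\ln N/d\ln z=\langle G\rangle$. The generation of a muon cannot be observed. However, the shape of the MPD distribution bounds its mean. Let $\sigma^2=\langle X^2\rangle-\langle X\rangle^2$.

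**Result 4.** *In an isothermal atmosphere, every hadronic model satisfies*

$$
\langle G\rangle=\langle T\rangle\ge\nu\equiv\frac{\langle X\rangle^2}{\sigma^2}, \tag{18}
$$

*with equality if and only if $G$ and $\Lambda$ are the same for almost all muons. If a second model has $\tilde F\ge zF$ with $z\ge1$, and its cross sections differ by at most a common factor, then*

$$
\tilde N\ge z^{\nu}N . \tag{19}
$$

*Proof.* Equation (6) and $X=\Lambda T$ give

$$
\langle T\rangle=\langle G\rangle,\qquad \langle X\rangle=\langle\Lambda G\rangle,\qquad \langle X^2\rangle=\langle\Lambda^2G(G+1)\rangle .
$$

Apply the Cauchy–Schwarz inequality, and then Jensen's inequality to the strictly concave function $G/(G+1)$:

$$
\langle X\rangle^2\le\langle\Lambda^2G(G+1)\rangle\Big\langle\frac{G}{G+1}\Big\rangle\le\langle X^2\rangle\,\frac{\langle G\rangle}{\langle G\rangle+1}.
$$

Rearranging gives Eq. (18). Equality in the second step requires a constant $G$, and equality in the first then requires a constant $\Lambda$. These conditions are also sufficient.

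The lower bound in Eq. (13), whose proof does not use $z_+$, gives $\tilde N/N\ge\langle z^G\rangle\ge z^{\langle G\rangle}\ge z^\nu$. ∎

Both bounds are attained, at every positive integer $\nu$, in the example of Eq. (12) when $m$ selects the parents of a single generation.

Result 4 also constrains the collisions themselves. Suppose that in every state a collision leaves, on average, at most a fraction $r<1$ of the energy in hadrons. The proof allows any bounded nonnegative $m$, so let $m$ be the mean energy given to leptons in a decay. Then $N$ becomes the total lepton energy $E_{\rm lep}$, and $\nu$ becomes the value $\nu_E$ for the energy-weighted depth distribution. The model with spectrum $F/r$ creates no energy on average at any vertex, so its lepton energy is at most $E_P$. Equation (19) then gives

$$
r\ge\big(E_{\rm lep}/E_P\big)^{1/\nu_E}. \tag{20}
$$

The moments in Eq. (18) involve the tail of the distribution, which may lie below the ground. Moreover, the real atmosphere is not isothermal, and the observed distribution depends on which muons are selected [1,8]. We therefore derive a local bound that includes these effects.

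Let $A(X,\xi)$ be the probability that a muon from a parent $\xi$ decaying at depth $X$ is counted. It is now included as a factor in Eq. (5), in $P$ and in $\langle\cdot\rangle_X$. We assume that $h$ and $A$ are positive and twice continuously differentiable for $X>0$. We also assume that $h$, $Xh'/h$ and $X^2h''/h$ are bounded on bounded intervals, and that the first two depth derivatives of $\ln A$ are locally bounded, uniformly in $\xi$. Sharp cuts at ground must therefore be smoothed.

**Result 5.** *For any hadronic model, and at every depth $X>0$,*

$$
\langle G\rangle_X\ge\nu(X)\equiv1-X^2\,\frac{d^2\ln P}{dX^2}+\langle R\rangle_X , \tag{21}
$$

*where*

$$
R=\sum_{j\in\mathcal D}X_j^2\,(\ln h)''(X_j)-\int_0^X\frac{Y\,h''(Y)}{\ell_Y}\,dY+X^2\,\frac{\partial^2\ln A}{\partial X^2}. \tag{22}
$$

*If a second model has the same cross sections and $\tilde F\ge zF$ with $z\ge1$, then $\tilde P(X)\ge z^{\nu(X)}P(X)$.*

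*Proof.* By Eq. (5), $P(X)=\int e^{\psi}\,dW$, with

$$
\psi=(G-1)\ln X-\frac X\Lambda+\sum_{j\in\mathcal D}\ln h(Xu_j)-H+\ln A,
$$

$$
H=\sum_{i=2}^{k}\frac1{\ell(\xi_{i-1})}\int_{u_{i-1}}^{u_i}h(Xu)\,\frac{du}{u}.
$$

Under our assumptions, the first two derivatives of $e^\psi$ at fixed $(\omega,u)$ are locally bounded by a constant times $(1+H)^2e^{-H}$, which is itself bounded. Since $W$ is finite, we may differentiate under the integral. This gives the usual identity for a mixture,

$$
(\ln P)''=\langle\psi''\rangle_X+\langle\psi'^2\rangle_X-\langle\psi'\rangle_X^2\ \ge\ \langle\psi''\rangle_X .
$$

The term $X/\Lambda$, which contains all the dependence of $\psi$ on the cross sections, has zero second derivative. The remaining terms give $X^2\psi''=-(G-1)+R$, and Eq. (21) follows.

For the last statement, Eq. (2) gives $\tilde P(X)/P(X)\ge\langle z^G\rangle_X\ge z^{\langle G\rangle_X}$. ∎

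For muons counted at production in an isothermal atmosphere, $R=0$. Define the width of the peak by $L^{-2}=-(\ln P)''$ at $X^\mu_{\max}$. For a Gaisser–Hillas curve this is the Gaussian width used in Ref. [8]. Equation (21) becomes

$$
\langle G\rangle_{X^\mu_{\max}}\ge1+\Big(\frac{X^\mu_{\max}}{L}\Big)^2 , \tag{23}
$$

and equality again holds when $G$ and $\Lambda$ are constant.

At the maximum, $\langle\psi'\rangle_X=0$, which reads $\langle G\rangle_X-1=X\langle1/\Lambda\rangle_X$. Hence

$$
\Big\langle\frac1\Lambda\Big\rangle_{X^\mu_{\max}}\ge\frac{X^\mu_{\max}}{L^2}. \tag{24}
$$

The position and width of the peak thus give a lower limit on the hadron–air cross section averaged along the ancestries, whatever the secondary spectra.

The correction for a temperature gradient can be bounded in the same way for all models when $h$ is a power law. A constant lapse rate gives $h\propto X^\gamma$, with $\gamma\simeq0.19$ for the standard tropospheric value. For $0\le\gamma\le1$, the function $h$ is concave, so the second term of Eq. (22) is nonnegative. The first term is $-\gamma$ for each decay. For $A=1$ we obtain

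$$
\langle G\rangle_{X^\mu_{\max}}\ge1+\Big(\frac{X^\mu_{\max}}{L}\Big)^2-\gamma\,\big\langle|\mathcal D|\big\rangle_{X^\mu_{\max}} . \tag{25}
$$

Here $|\mathcal D|=1$ for a muon whose ancestry contains only the final decay, and $|\mathcal D|=2$ for a chain such as $K\to\pi\to\mu$. A real atmosphere also has a tropopause, where $h$ is convex. Its contribution is given by Eq. (22), but it depends on the energies of the ancestors, and we have no useful model-independent bound for it.

Finally, consider how far the distribution moves when the muon number is raised by rescaling the yields. Take an isothermal atmosphere and $A=1$. Rescaling reweights the muons by $z^G$, so $d\langle X\rangle/d\ln z$ is the covariance of $X$ and $G$. Equation (6) gives $\langle XT\rangle=\langle XG\rangle+\langle X\rangle$, and therefore

$$
\frac{d\langle X\rangle}{d\ln N}=\frac{\langle XT\rangle-\langle X\rangle\langle T\rangle-\langle X\rangle}{\langle T\rangle}. \tag{26}
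$$

For constant $\lambda$ we have $T=X/\lambda$. By Eq. (16) with $c=1$, the new maximum then solves $(z-1)/\lambda+z\,(\ln P)'(zX)=0$. Differentiating at $z=1$, for a peak with finite $L$, we find

$$
\frac{d\langle X\rangle}{d\ln N}=\frac{\sigma^2}{\langle X\rangle}-\lambda\ge0,
\qquad
\frac{dX^\mu_{\max}}{d\ln z}=\frac{L^2}{\lambda}-X^\mu_{\max}\ge0 . \tag{27}
$$

The signs follow from Eqs. (18) and (24). The shifts vanish precisely when those bounds are saturated.

To indicate the magnitudes, we insert the round values $X^\mu_{\max}=600$ g/cm² and $L=270$ g/cm². They are illustrative and are not fitted to data or simulations. Equation (23) gives at least 5.9 generations at the maximum. A 4.6% increase of the yields is then enough to raise the production rate there by 30%, for any model with that peak.

With a constant $\lambda=100$ g/cm², a 40% increase of the peak height deepens the maximum by about 6 g/cm², to first order. A large gain in muons with a slightly deeper maximum is the pattern found for SIBYLL in Ref. [1]. The comparison is only qualitative, since that update was not a uniform rescaling.

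## V. FINAL REMARKS

We have solved for the mean MPD distribution of an arbitrary hadronic model in the one-dimensional isothermal cascade. Whereas Ref. [1] compared the distributions of particular models by simulation, Eq. (10) gives a necessary and sufficient condition, in terms of single-collision data, for any two models to agree.

The solution separates two kinds of discrepancy between models. A uniform change of the cross sections, or of the fraction of ideal VELP events, stretches the distribution and leaves the number of produced muons unchanged. A uniform change of the hadron yields is amplified by the mean number of generations. This factor equals the mean production depth in interaction lengths, and it is at least $\langle X\rangle^2/\sigma^2$.

Results 4 and 5 also hold for any mixture of primary masses and energies, since the primary can be included in the ancestry. They therefore need no assumption about the cosmic-ray composition.

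These statements are exact under the assumptions of Sec. II. They concern mean distributions, and they omit muons of electromagnetic origin and the energy loss of hadrons. The amplification bounds apply to changes present at all energies, so they do not determine the factor discussed in Ref. [17] for a change that fades at low energy. We have not evaluated Eq. (9) for any event generator. An application to data will also require the atmospheric and acceptance terms of Eq. (22) for the observatory concerned.
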